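\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\underline{d}_\mu}
\newcommand{\du}{\overline{d}_\mu}

\title[Measures and Euclidean annuli]{Measures and Euclidean annuli: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on $\R^d$ with lower dimension $s$ and upper dimension $t$. Buczolich and Seuret asked for which $\delta$ a Euclidean annulus of radius $r$ and width $r^\delta$, centered at a typical point, can carry a fixed proportion of the mass of the ball at arbitrarily small scales.

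We find the critical exponent for all $d\ge2$ and all $s\le t$, and we show that it is attained when it is finite. It is finite exactly when $s>\lfloor (d-1)/2\rfloor$. In the plane it equals $3t/s-2$ for $s\le1$ and $((s+2)t-s-1)/(s^2+s-1)$ for $s\ge 1$. The formula also proves their conjecture that, for $d-1<s<t$, the Euclidean exponent is strictly smaller than that of the supremum norm.

As an application, entry and return times to balls obey the exponential law along all radii in every planar Weakly Markov system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

Throughout, $d\ge2$, $\mu$ is a Radon probability measure on $\R^d$, $|\cdot|$ is the Euclidean norm and $B(x,r)$ is the closed Euclidean ball. The following sets were introduced by Buczolich and Seuret \cite{BS}.

\begin{definition}
For $x\in\R^d$, $0<r<1$ and $\delta\ge1$, let
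\[
A(x,r,\delta)=B(x,r)\setminus B(x,r-r^\delta).
\]
For $\eta\in(0,1]$, the set $E_\mu(\delta,\eta)$ consists of the points $x$ such that $\mu(A(x,r,\delta))\ge\eta\,\mu(B(x,r))$ for arbitrarily small $r>0$.
\end{definition}

These sets decrease as $\delta$ grows. The problem is to decide, from the dimensions of $\mu$ alone, when they become $\mu$-null.

\begin{definition}
The lower and upper local dimensions of $\mu$ at $x$ are
\[
\dl(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\du(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
They lie in $[0,d]$ for $\mu$-a.e.\ $x$. The lower dimension $\underline{\dim}(\mu)$ is the essential infimum of $\dl$, and the upper dimension $\overline{\dim}(\mu)$ is the essential supremum of $\du$.
\end{definition}

Estimates for thin annuli are needed in dynamics whenever the indicator function of a ball is replaced by a Lipschitz function. Pawelec, Urba\'nski and Zdunik \cite{PUZ} obtained such estimates for arbitrary measures along most radii, and along all radii for a large class of measures generated by conformal iterated function systems.

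For general measures and all radii, the best results we know of are those of \cite{BS}. Write $s=\underline{\dim}(\mu)$ and $t=\overline{\dim}(\mu)$. By \cite[Theorem 1.3]{BS}, for any norm, $\mu(E_\mu(\delta,\eta))=0$ if
\begin{equation}\label{old}
s>d-1\quad\text{and}\quad \delta>\frac{t-(d-1)}{s-(d-1)}=1+\frac{t-s}{s-d+1}.
\end{equation}
Both conditions are sharp for the supremum norm \cite[Theorems 1.4 and 1.6]{BS}. For the Euclidean norm, \cite[Theorem 1.7]{BS} gives $\mu(E_\mu(30,\eta))=0$ when $d=2$ and $s\ge0.89$. Question 1.8 of \cite{BS} asks for the optimal Euclidean exponent for all $d$ and all $0<s\le t\le d$. Conjecture 1.9 there predicts that it is strictly smaller than the exponent in \eqref{old}.

\medskip

We answer the question in full. Put $s_d=\lfloor (d-1)/2\rfloor$ and define, for $0\le s\le d$,
\[
\Phi_d(s)=
\begin{cases}
0 & \text{if } s\le s_d,\\[2pt]
s/3 & \text{if } d=2,\ s\le1,\\[2pt]
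(s-s_d)/2 & \text{if $d\ge4$ is even, } s_d\le s\le d/2,\\[2pt]
s-(d-1)/2 & \text{if } d\ge3,\ \lfloor d/2\rfloor\le s\le d-2,\\[4pt]
\min\Big\{\dfrac{s^2-d+2}{s+d-2},\dfrac{s^2}{2s+1}\Big\} & \text{if } d\ge3,\ d-2\le s\le d-1,\\[10pt]
\dfrac{s^2+s-d+1}{s+d} & \text{if } d-1\le s\le d.
\end{cases}
\]
The formulas agree at common endpoints. The function $\Phi_d$ is continuous and nondecreasing, and it is positive exactly on $(s_d,d]$. For $s\le t$ set
\[
\delta_d(s,t)=1+\frac{t-s}{\Phi_d(s)}\quad\text{if } s>s_d,\qquad \delta_d(s,t)=\infty\quad\text{if } s\le s_d .
\]
Our first result is a pointwise upper bound.

\begin{theorem}\label{upper}
For $\mu$-a.e.\ $x$ with $\dl(x)>s_d$, and every $\delta>\delta_d(\dl(x),\du(x))$,
\begin{equation}\label{ratio}
\lim_{r\to0}\frac{\mu(A(x,r,\delta))}{\mu(B(x,r))}=0 .
\end{equation}
In particular, if $\underline{\dim}(\mu)=s>s_d$ and $\overline{\dim}(\mu)=t$, then $\mu(E_\mu(\delta,\eta))=0$ for all $\delta>\delta_d(s,t)$ and $\eta\in(0,1]$.
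\end{theorem}

The second shows that this bound is optimal, and that the conclusion can fail at the critical value itself.

\begin{theorem}\label{lower}
For all $0\le s\le t\le d$ there is a probability measure $\mu$ on $[0,1]^d$ with $\dl(x)=s$ and $\du(x)=t$ at every point of its support, such that
\[
\mu(E_\mu(\delta,\eta))=1
\]
for every $\eta\in(0,1)$ and every finite $\delta$ with $1\le\delta\le\delta_d(s,t)$.
\end{theorem}

Thus $\delta_d(s,t)$ is the exponent sought in \cite[Question 1.8]{BS}. For $s\ge d-1$ we have
\[
\Phi_d(s)=s-d+1+\frac{(d-1)^2}{s+d}>s-d+1,
\]
so the conjecture follows as well.

\begin{corollary}
If $d-1<s<t\le d$, the optimal Euclidean exponent is strictly smaller than $\frac{t-(d-1)}{s-(d-1)}$.
\end{corollary}

The case $s=t$ has to be excluded, since both exponents are then equal to $1$. In the plane our formula reads
\[
\delta_2(s,t)=\frac{3t}{s}-2\quad(0<s\le1),\qquad
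\delta_2(s,t)=\frac{(s+2)t-s-1}{s^2+s-1}\quad(1\le s\le2).
\]
So in \cite[Theorem 1.7]{BS} the number $30$ can be replaced by $4.75$, and every positive lower dimension admits a finite exponent. In any $\R^d$, an exact dimensional measure of dimension larger than $s_d$ satisfies \eqref{ratio} almost everywhere for every $\delta>1$.

When the upper bound on the mass of balls is uniform, the proof gives a rate.

\begin{theorem}\label{power}
Suppose that $s>s_d$ and $\mu(B(y,r))\le C_0r^s$ for all $y$ and $r$. If $\delta>\delta_d(s,\overline{\dim}(\mu))$, there is $\tau>0$ such that, for $\mu$-a.e.\ $x$ and all small enough $r$,
\[
\mu(A(x,r,\delta))\le r^{\tau}\mu(B(x,r)).
\]
\end{theorem}

The idea behind these results is the following. If many nearby centers have heavy annuli, then a heavy set $X$ of centers and a heavy set $Y$ of points are such that $Y$ is close to a sphere around each point of $X$. The scalar products $(x-x')\cdot(y-y')$ are then small, so $X$ and $Y$ lie in dual boxes. In addition $Y$ is close to a sphere. The function $\Phi_d$ measures how heavy both sets can be at once. For $d=2$ and $s\le1$, with radius $1$ and width $\ep$, the extremal pair is an arc of length $\ep^{1/3}$ together with an $\ep^{1/3}\times\ep^{2/3}$ rectangle of centers.

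Several ingredients are borrowed. The use of the density theorem comes from \cite{BS}. So does the plan of the examples, in which mass is repeatedly split between a central and a peripheral part and the Borel--Cantelli lemma is applied. Lemma \ref{select} is a variant of the K\H{o}v\'ari--S\'os--Tur\'an counting argument, or of dependent random choice \cite{FS}. The mass of a box is estimated by Falconer's singular value function \cite{Fa}. Dual boxes are familiar from Knapp's example and from the study of tangent circles \cite{Wo}. For $s\le s_d$ our configuration is a relative of Lenz's example for the unit distance problem \cite{Er}; see \cite{OO} for a fractal version of that problem.

\medskip

{\bf Application to dynamical systems.}
Following \cite{PUZ}, call $\kappa:(0,1]\to(0,\infty)$ \emph{subpolynomial} if it is nonincreasing and $\kappa(r)r^\ep\to0$ as $r\to0$ for every $\ep>0$. A measure has the \emph{Full Thin Annuli Property} if for $\mu$-a.e.\ $x$ there is a subpolynomial $\kappa_x$ such that
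\begin{equation}\label{ftap}
\lim_{r\to0}\frac{\mu\big(B(x,r+r^{\kappa_x(r)})\setminus B(x,r)\big)}{\mu(B(x,r))}=0 .
\end{equation}
Open balls are used in \cite{PUZ}. The proof of the next statement covers both conventions.

\begin{corollary}\label{thin}
If $\dl(x)>s_d$ for $\mu$-a.e.\ $x$, then $\mu$ has the Full Thin Annuli Property. For all $0\le s\le s_d$ and $s\le t\le d$, there is a measure with lower dimension $s$ and upper dimension $t$ which does not have it.
\end{corollary}

A measure preserving system $(T,X,\mu)$ on a metric space is \emph{Weakly Markov} if it has exponential decay of correlations, has no small returns, and satisfies $0<\dl(x)\le\du(x)<\infty$ almost everywhere; see \cite[Section 2]{PUZ} for the first two conditions. Let $\tau_U(y)=\min\{n\ge1:T^ny\in U\}$. Theorem B of \cite{PUZ} states that a Weakly Markov system with the Full Thin Annuli Property satisfies \eqref{law1} and \eqref{law2} below. Together with Corollary \ref{thin}, it gives the following.

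\begin{corollary}
Let $(T,X,\mu)$ be a Weakly Markov system on a Borel set $X\subset\R^d$ with the Euclidean metric. Assume that $d=2$, or more generally that $\dl(x)>s_d$ almost everywhere. Then for $\mu$-a.e.\ $x$, with $U_r$ the open ball of center $x$ and radius $r$,
\begin{gather}
\lim_{r\to0}\ \sup_{u\ge0}\big|\mu\big(\{y\in X:\mu(U_r)\tau_{U_r}(y)>u\}\big)-e^{-u}\big|=0,\label{law1}\\
\lim_{r\to0}\ \sup_{u\ge0}\Big|\frac{\mu\big(\{y\in U_r:\mu(U_r)\tau_{U_r}(y)>u\}\big)}{\mu(U_r)}-e^{-u}\Big|=0.\label{law2}
\end{gather}
\end{corollary}

In \cite[Theorem 1.10]{BS} this is obtained when $\underline{\dim}(\mu)>d-1$, or when $d=2$ and $\underline{\dim}(\mu)\ge0.89$. We do not claim that the threshold $s_d$ is necessary for the exponential law itself.

\medskip

Section \ref{secupper} contains the proofs of Theorems \ref{upper} and \ref{power}. The measures of Theorem \ref{lower} are built in Section \ref{seclower}, and Corollary \ref{thin} is deduced in Section \ref{secthin}. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $d$ in Section \ref{secupper}. In Section \ref{seclower} they may also depend on $s$ and $t$.

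\section{Proof of Theorems \ref{upper} and \ref{power}}\label{secupper}

\subsection{Intersection of $d+1$ thin annuli}

For $x_0,\dots,x_d\in\R^d$, not necessarily distinct, put
\[
P(x_0,\dots,x_d)=\Big\{\sum_{i=0}^d c_ix_i:\ \sum_{i=0}^d c_i=1,\ |c_i|\le1\Big\}.
\]
The main geometric estimate says that this polytope and the intersection of thin annuli around the $x_i$ cannot both be heavy. It is proved in Subsection \ref{ssgeom}.

\begin{proposition}\label{geom}
Let $0<s\le d$, and let $\pi$ be a Borel measure with $\pi(B(y,\rho))\le\rho^s$ for all $y$ and $\rho$. Let $x_0,\dots,x_d\in\R^d$ satisfy $|x_i-x_0|\le1$, let $\rho_0,\dots,\rho_d\in[1/2,1]$, and let $\ep>0$ be small enough in terms of $d$. Put $P=P(x_0,\dots,x_d)$ and
\[
Y=\bigcap_{i=0}^d\big\{y:\ \big||y-x_i|-\rho_i\big|\le2\ep\big\}.
\]
Then
\[
\min\{\pi(P),\pi(Y)\}\lesssim\ep^{\Phi_d(s)}\log^d(1/\ep).
\]
\end{proposition}

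The next lemma produces centers for which both sets are heavy.

\begin{lemma}\label{select}
Let $\nu,\sigma$ be Borel measures on $\R^d$ of total mass at most $1$, with $\nu$ carried by a Borel set $X$. Let $S\subset X\times\R^d$ be a Borel set with sections $S_x$, and suppose that $\int\sigma(S_x)\,d\nu(x)\ge\alpha>0$. Then there are $x_0,\dots,x_d\in X$ with
\[
\nu\big(P(x_0,\dots,x_d)\big)\,\sigma\big(S_{x_0}\cap\dots\cap S_{x_d}\big)\ge\frac{\alpha^{d+2}}{d+2}.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and H\"older's inequality,
\[
I:=\int\sigma\Big(\bigcap_{i=0}^{d+1}S_{x_i}\Big)\,d\nu^{\otimes(d+2)}=\int\nu(\{x:y\in S_x\})^{d+2}\,d\sigma(y)\ge\alpha^{d+2}.
\]
Any $d+2$ points satisfy a nontrivial relation $\sum c_ix_i=0$ with $\sum c_i=0$. Dividing by a coefficient of largest modulus, we see that one of the points lies in the polytope $P$ of the other $d+1$. By symmetry, we lose at most a factor $d+2$ by restricting $I$ to the tuples with $x_{d+1}\in P(x_0,\dots,x_d)$. Now drop $S_{x_{d+1}}$ from the intersection and integrate in $x_{d+1}$. This gives
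\[
I\le(d+2)\int\nu\big(P(x_0,\dots,x_d)\big)\,\sigma\Big(\bigcap_{i=0}^{d}S_{x_i}\Big)\,d\nu^{\otimes(d+1)}.
\]
The last measure has mass at most $1$, and the lemma follows.
\end{proof}

\subsection{Proof of the two theorems}

Both are consequences of one statement.

\begin{proposition}\label{key}
Let $0<s\le d$, $t\ge s$ and $\delta>1$ satisfy $(\delta-1)\Phi_d(s)>t-s$. Let $F$ be a Borel set such that $\mu(F\cap B(y,\rho))\le C_0\rho^s$ for all $y$ and $\rho$. There is $\tau>0$ such that, for $\mu$-a.e.\ $x\in F$ with $\du(x)<t$ and all small enough $r$,
\[
\mu(F\cap A(x,r,\delta))\le r^\tau\mu(B(x,r)).
\]
\end{proposition}

\begin{proof}
Fix $\xi>0$ with
\begin{equation}\label{xi}
t+3(d+2)\xi<s+(\delta-1)\Phi_d(s).
\end{equation}
For large $k$ let $R=2^{-k}$ and $\ep=R^{\delta-1}$. Put
\[
\mathcal R=[R/2,R]\cap\ep R\Z,\qquad S(x,\rho)=\big\{y:\big||y-x|-\rho\big|\le2\ep R\big\}.
\]
If $R/2<r\le R$, then $A(x,r,\delta)\subset S(x,\rho)$ for some $\rho\in\mathcal R$. Let $X_k$ be the Borel set of those $x\in F$ such that $\mu(B(x,R/2))\ge R^t$ and
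\[
\mu(F\cap S(x,\rho))>R^\xi\mu(B(x,R/2))\quad\text{for some }\rho\in\mathcal R .
\]
For $x\in X_k$, let $S_x=S(x,\rho)$ with the least such $\rho$.

Tile $\R^d$ by half-open cubes $Q$ of diameter $R/2$. Let $Q^*$ be the ball of radius $2R$ concentric with $Q$. We claim that for all large $k$ and all $Q$,
\begin{equation}\label{claim}
\mu(X_k\cap Q)\le R^\xi\mu(Q^*).
\end{equation}

Suppose that this fails for some $Q$. For $x\in X_k\cap Q$ we have $Q\subset B(x,R/2)\subset Q^*$ and $S_x\subset Q^*$. In particular $\mu(Q^*)\ge R^t$. Let $\nu$ and $\sigma$ be the restrictions of $\mu/\mu(Q^*)$ to $X_k\cap Q$ and to $F\cap Q^*$, respectively. The mass of $\nu$ exceeds $R^\xi$. For $x\in X_k\cap Q$,
\[
\sigma(S_x)>R^\xi\mu(Q)/\mu(Q^*)>R^{2\xi}.
\]
Apply Lemma \ref{select} with $\alpha=R^{3\xi}$. Both factors in its conclusion are at most $1$, so each is at least $\alpha^{d+2}/(d+2)$. We obtain $x_0,\dots,x_d\in X_k\cap Q$ with
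\[
\min\Big\{\mu\big(F\cap P(x_0,\dots,x_d)\big),\ \mu\Big(F\cap\bigcap_{i=0}^dS_{x_i}\Big)\Big\}\ge\frac{R^{t+3(d+2)\xi}}{d+2}.
\]
On the other hand, Proposition \ref{geom} applies to the image of $C_0^{-1}R^{-s}\mu|_F$ under $y\mapsto y/R$. It shows that the same minimum is
\[
\lesssim C_0R^{s+(\delta-1)\Phi_d(s)}\log^d(1/\ep).
\]
For large $k$ this contradicts \eqref{xi}, and \eqref{claim} is proved.

The balls $Q^*$ have bounded overlap, so $\mu(X_k)\lesssim2^{-k\xi}$. By the Borel--Cantelli lemma, almost every $x$ lies in finitely many $X_k$. Take such an $x\in F$ with $\du(x)<t$. For large $k$ we have $\mu(B(x,R/2))\ge R^t$ and $x\notin X_k$. Hence, for $R/2<r\le R$,
\[
\mu(F\cap A(x,r,\delta))\le R^\xi\mu(B(x,R/2))\le(2r)^\xi\mu(B(x,r)).
\]
We may take $\tau=\xi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Apply Proposition \ref{key} with $F=\R^d$ and with $t$ slightly larger than $\overline{\dim}(\mu)$.
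\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix rational numbers $s,t,\delta'$ satisfying the hypotheses on $s,t,\delta$ in Proposition \ref{key}. For an integer $p\ge1$, consider the Borel set
\[
F=\{x:\ \mu(B(x,\rho))\le\rho^s\text{ for all }0<\rho<1/p\}.
\]
A ball of radius $\rho$ which meets $F$ lies in a ball of radius $2\rho$ centered in $F$. Hence $\mu(F\cap B(y,\rho))\le(2p)^s\rho^s$ for all $y$ and $\rho$, and Proposition \ref{key} applies. By the density theorem for Radon measures \cite[Corollary 2.14]{Ma},
\[
\mu(B(x,r)\setminus F)/\mu(B(x,r))\to0\quad\text{for $\mu$-a.e.\ }x\in F.
\]
So \eqref{ratio} holds with exponent $\delta'$ for almost every $x\in F$ with $\du(x)<t$. Taking the union over $p$, it holds for almost every $x$ with $s<\dl(x)\le\du(x)<t$.

Discard the exceptional sets of all rational triples $(s,t,\delta')$. Let $x$ be a remaining point with $\dl(x)>s_d$, and let $\delta>\delta_d(\dl(x),\du(x))$. Since $\Phi_d$ is continuous, there is such a triple with $s<\dl(x)$, $t>\du(x)$ and $\delta'<\delta$. As $A(x,r,\delta)\subset A(x,r,\delta')$, we get \eqref{ratio}.

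The last assertion of the theorem holds because $\delta_d$ is nonincreasing in its first variable and nondecreasing in its second.
\end{proof}

\subsection{An inequality for the exponents of boxes}

For $v\in[0,1]^d$, let $v_1^*\le\dots\le v_d^*$ be its coordinates in increasing order. For $0\le s\le d$ put
\[
\varphi_s(v)=\sum_{i=1}^dw_iv_i^*,\qquad w_i=\min\{1,(s-i+1)_+\}.
\]
Thus $\ep^{\varphi_s(v)}$ is the singular value function of a box with sides $\ep^{v_i}$. We write $|v|_1=\sum_iv_i$ and $1-v=(1-v_i)_i$.

\begin{lemma}\label{lp}
Let $0\le\lambda\le1$, and let $\beta,\gamma\in[\lambda,1]^d$ satisfy
\[
\max_i\gamma_i=1,\qquad|\gamma|_1\ge|\beta|_1+1-2\lambda .
\]
Then $\max\{\varphi_s(\gamma),\varphi_s(1-\beta)\}\ge\Phi_d(s)$ for $0<s\le d$.
\end{lemma}

\begin{proof}
We may assume that $s>s_d$ and that both vectors are in increasing order, so that $\gamma_d=1$. Put $U=\varphi_s(\gamma)$ and $V=\varphi_s(1-\beta)$. Since $\sum_i(1-w_i)=d-s$,
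\begin{equation}\label{UV}
U\ge|\gamma|_1-(d-s),\qquad V\ge d-|\beta|_1-(d-s)(1-\lambda).
\end{equation}
Adding these,
\begin{equation}\label{sum}
U+V\ge2s-d+1+(d-s-2)\lambda .
\end{equation}
The four cases below cover all $s>s_d$.

\smallskip
\emph{Case 1: $d=2h$ and $s=h-1+\theta$ with $0<\theta\le1$.} Here $w_i\ge\theta$ for $i\le h$. Therefore
\[
U\ge\theta\sum_{i\le h}\gamma_i\ge\theta(|\gamma|_1-h),\qquad
V\ge\theta\sum_{i>h}(1-\beta_i)\ge\theta(h-|\beta|_1+h\lambda),
\]
and $U+V\ge\theta(1+(h-2)\lambda)$. If $h\ge2$, then $\max\{U,V\}\ge\theta/2=\Phi_d(s)$. If $h=1$, then $\theta=s$ and also $U\ge s\lambda$. So $2U+V\ge s$ and $\max\{U,V\}\ge s/3$.

\smallskip
\emph{Case 2: $\lfloor d/2\rfloor\le s\le d-2$.} By \eqref{sum}, $\max\{U,V\}\ge s-(d-1)/2$.

\smallskip
\emph{Case 3: $d\ge3$ and $s=d-2+\theta$ with $0\le\theta\le1$.} Let $a$ be the mean of $\gamma_1,\dots,\gamma_{d-2}$ and let $c=\gamma_{d-1}$. Then $\lambda\le a\le c\le1$ and $U=(d-2)a+\theta c$. The hypothesis gives $|\beta|_1\le(d-2)a+c+2\lambda$. So, by \eqref{UV},
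\[
V\ge s-|\beta|_1+(2-\theta)\lambda\ge s-(d-2)a-c-\theta\lambda\ge s-sa-c=:V'.
\]
The point $(U,V')$ equals $(1-c)q_0+(c-a)q_1+aq_2$, where
\[
q_0=(0,s),\qquad q_1=(\theta,s-1),\qquad q_2=(s,-1).
\]
It thus lies in the triangle with these vertices. The vertex $q_0$ is above the diagonal, $q_1$ is on or above it, and $q_2$ is below it.

Moving a point of the triangle towards $q_2$ does not increase its second coordinate. Moving it towards $q_0$ does not increase its first. Hence the maximum of the two coordinates attains its minimum over the triangle on the diagonal. The diagonal meets the triangle in a segment with endpoints on $[q_0,q_2]$ and $[q_1,q_2]$. The common values of the coordinates at these endpoints are
\[
\frac{s^2}{2s+1}\qquad\text{and}\qquad\frac{s^2-d+2}{s+d-2},
\]
respectively. Thus $\max\{U,V\}\ge\Phi_d(s)$.

\smallskip
\emph{Case 4: $s=d-1+\theta$ with $0\le\theta\le1$.} Since $\gamma_d=1$, we have $U\ge(d-1)\lambda+\theta$. Inequality \eqref{sum} reads $U+V\ge d-1+2\theta-(1+\theta)\lambda$. Eliminating $\lambda$,
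\[
(d-1)(U+V)+(1+\theta)U\ge(d-1)(d-1+2\theta)+\theta(1+\theta)=s^2+s-d+1 .
\]
The left side is at most $(s+d)\max\{U,V\}$.
\end{proof}

\subsection{Proof of Proposition \ref{geom}}\label{ssgeom}

We shall use the following remark. Let $v\in[0,1]^d$. Suppose that for every $\rho>0$ a set can be covered by $O(\prod_i\max\{1,\ep^{v_i}/\rho\})$ sets of diameter $O(\rho)$. Then
\begin{equation}\label{content}
\text{its $\pi$-measure is }\lesssim\ep^{\varphi_s(v)} .
\end{equation}
To see this, take $\rho=\ep^{v_j^*}$ with $j=\lceil s\rceil$.

\smallskip
\emph{Step 1: dual boxes.} Translate so that $x_0=0$. For $y,y'\in Y$ and each $l$ we have $|y-x_l|^2-|y'-x_l|^2=O(\ep)$. Hence
\begin{equation}\label{bil}
|y|^2-|y'|^2=O(\ep),\qquad x_l\cdot(y-y')=O(\ep)\quad(1\le l\le d).
\end{equation}
Choose orthonormal coordinates in which the quadratic form $z\mapsto\sum_l(x_l\cdot z)^2$ is diagonal, say equal to $\sum_i\alpha_i^2z_i^2$ with $0\le\alpha_i\le\sqrt d$. The $i$th coordinate of each $x_l$ has modulus at most $\alpha_i$. By \eqref{bil}, $\alpha_i|y_i-y_i'|\lesssim\ep$ for $y,y'\in Y$.

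Let $b_i^0$ be the point of $[\ep,1]$ closest to $\ep/\alpha_i$, with $b_i^0=1$ if $\alpha_i=0$. Then
\begin{equation}\label{dual}
|z_i|\lesssim\ep/b_i^0\quad(z\in P),\qquad|y_i-y'_i|\lesssim b_i^0\quad(y,y'\in Y).
\end{equation}

\smallskip
\emph{Step 2: dyadic classes.} For $y\in Y$, let $\ell_i(y)$ be the largest number of the form $2^j\ep$, with $j\ge0$ an integer, which exceeds neither $1$ nor $\max\{\ep,|y_i|\}$. Split $Y$ into $O(\log^d(1/\ep))$ classes on which all the $\ell_i$ and the signs of all the coordinates are constant.

Fix a nonempty class $Y'$ and renumber the coordinates so that $\ell_1\ge\dots\ge\ell_d$. Since $1/4\le|y|\le5/4$ and $\ep$ is small, $|y_1|\gtrsim1$ on $Y'$. Redefine $\ell_1=1$. For $y,y'\in Y'$ we then have
\begin{equation}\label{ell}
|y_i|\lesssim\ell_i\ \text{ for all } i,\qquad|y_i+y_i'|\gtrsim\ell_i\ \text{ if }\ell_i>\ep .
\end{equation}
Put $b_i=\min\{b_i^0,\ell_i\}\in[\ep,1]$, and write $b_i=\ep^{\beta_i}$ and $\lambda=\min_i\beta_i$. By \eqref{dual} and \eqref{ell}, $|y_i-y_i'|\lesssim b_i$ on $Y'$. Moreover, $P$ lies in a box with sides $O(\ep/b_i)$. So \eqref{content} gives
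\begin{equation}\label{piP}
\pi(P)\lesssim\ep^{\varphi_s(1-\beta)} .
\end{equation}

\smallskip
\emph{Step 3: the gain from the sphere.} Define $M_0=\ep$ and, for $1\le i\le d$,
\[
M_i=\max\{M_{i-1},\ell_ib_i\},\qquad c_i=b_i\frac{M_{i-1}}{M_i}=\min\Big\{b_i,\frac{M_{i-1}}{\ell_i}\Big\}.
\]
Then $\ep\le c_i\le b_i$ and $c_1=\ep$. We claim that
\begin{equation}\label{tri}
|y_i-y_i'|\lesssim c_i+\sum_{l>i}|y_l-y_l'|\qquad(y,y'\in Y').
\end{equation}
This is clear if $c_i=b_i$. Otherwise $c_i=M_{i-1}/\ell_i$ and $\ell_i\ge b_i>c_i\ge\ep$. By \eqref{bil}, $\sum_l(y_l-y_l')(y_l+y_l')=O(\ep)$. Using \eqref{ell}, we get
\begin{align*}
\ell_i|y_i-y_i'|&\lesssim\ep+\sum_{l<i}\ell_lb_l+\sum_{l>i}\ell_l|y_l-y_l'|\\
&\lesssim M_{i-1}+\ell_i\sum_{l>i}|y_l-y_l'|,
\end{align*}
which is \eqref{tri}.

Given $\rho>0$, cut $Y'$ into pieces on which $y_d$ varies by at most $\rho$. Cut each piece in the same way according to $y_{d-1}$, and continue down to $y_1$. By \eqref{tri}, the cut in the $i$th coordinate divides each piece into $O(\max\{1,c_i/\rho\})$ parts. Writing $c_i=\ep^{\gamma_i}$, we obtain from \eqref{content} that
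\begin{equation}\label{piY}
\pi(Y')\lesssim\ep^{\varphi_s(\gamma)} .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} We have $\beta,\gamma\in[\lambda,1]^d$ and $\gamma_1=1$. Also $M_d\ge\max_ib_i^2=\ep^{2\lambda}$. The product of the $c_i$ telescopes:
\[
\prod_ic_i=\frac{\ep}{M_d}\prod_ib_i\le\ep^{1-2\lambda}\prod_ib_i .
\]
This says that $|\gamma|_1\ge|\beta|_1+1-2\lambda$, so Lemma \ref{lp} applies to every class.

If $\varphi_s(1-\beta)\ge\Phi_d(s)$ for some class, then $\pi(P)\lesssim\ep^{\Phi_d(s)}$ by \eqref{piP}. Otherwise $\varphi_s(\gamma)\ge\Phi_d(s)$ for all classes. Summing \eqref{piY} then gives $\pi(Y)\lesssim\ep^{\Phi_d(s)}\log^d(1/\ep)$. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

If $s=t>s_d$, then $\delta_d(s,t)=1$. Since $A(x,r,1)=B(x,r)\setminus\{x\}$, any Ahlfors $s$-regular probability measure on $[0,1]^d$ will do. We exclude this case from now on.

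The measure $\mu$ will be the law of a sum of independent random vectors, called blocks, which live at successive scales. Blocks of type A spread the mass until the dimension reaches $t$. Blocks of type B put most of the mass near a sphere and bring the dimension back to $s$.

\subsection{Preliminaries}

We first choose the shapes of the two boxes. For $u\in[0,1]^{d-1}$ with $\lambda:=\min_iu_i\le1/2$, put
\[
v^X=(1-u_1,\dots,1-u_{d-1},1-2\lambda),\qquad v^Y=(u_1,\dots,u_{d-1},1).
\]

\begin{lemma}\label{shape}
For every $s\in[0,d]$ there is such a vector $u$ with
\[
\varphi_s(v^X)=\varphi_s(v^Y)=\Phi_d(s).
\]
\end{lemma}

\begin{proof}
Write $c^{[k]}$ for $k$ repetitions of $c$.

If $d=2$ and $s\le1$, take $u=1/3$. Both values equal $s/3$.

Let $d\ge3$ and $s\le d-2$. Take $u=(0^{[s_d]},1^{[s_d]})$ for odd $d$, and $u=(0^{[s_d]},\frac12,1^{[s_d]})$ for even $d$. Then $v^X$ is a permutation of $v^Y$. The common value is $(s-s_d)_+$ for odd $d$, and $\frac12(s-s_d)_++\frac12(s-s_d-1)_+$ for even $d$. This is $\Phi_d(s)$.

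Let $d\ge3$ and $d-2\le s\le d-1$. For $u=(\lambda^{[d-2]},1)$ with $\lambda=\frac{d-3}{s+d-2}$, the values are
\[
\varphi_s(v^X)=s-1-s\lambda,\qquad\varphi_s(v^Y)=(d-2)\lambda+s-d+2,
\]
and both equal $\frac{s^2-d+2}{s+d-2}$. For $u=\lambda^{[d-1]}$ with $\lambda=\frac{s}{2s+1}$, they are $s-(s+1)\lambda$ and $s\lambda$, and both equal $\frac{s^2}{2s+1}$. Take whichever choice gives the smaller value.

If $s\ge d-1$, take $u=\lambda^{[d-1]}$ with $\lambda=\frac{d-1}{s+d}$. The values are $s-(s+1)\lambda$ and $(d-1)\lambda+s-d+1$, and both equal $\Phi_d(s)$.
\end{proof}

Next we distribute mass in a box by choosing binary digits at random. Let $a<b$ be positive integers, $v\in[0,1]^d$ and $\sigma\in[0,d]$. For $a<j\le b$, call the direction $i$ \emph{available at level $j$} if $j>a+v_i(b-a)$. Let $n(j)$ be the number of available directions, and put
\[
H(j)=\sum_{l=a+1}^j\min\{\sigma,n(l)\}\qquad(a\le j\le b).
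\]
Since $n(j)$ is an integer, $\lfloor H(j)\rfloor-\lfloor H(j-1)\rfloor\le n(j)$. Choose a set $D_j$ of exactly $\lfloor H(j)\rfloor-\lfloor H(j-1)\rfloor$ directions available at level $j$. With $(e_i)$ the standard basis, define
\[
W=W(a,b,v,\sigma)=\sum_{j=a+1}^b\ \sum_{i\in D_j}\omega_{j,i}2^{-j}e_i ,
\]
where the $\omega_{j,i}$ are independent and uniform in $\{0,1\}$. We call $H$ the \emph{profile} of $W$. The following properties hold.

\begin{enumerate}
\item[(W1)] $W\in2^{-b}\Z^d\cap[0,2^{-a})^d$ and $W_i\le2\cdot2^{-a-v_i(b-a)}$. If $v_i=1$, then $W_i=0$.
\item[(W2)] For $a\le j\le b$, the probability that $W$ lies in a given half-open dyadic cube of side $2^{-j}$ is either $0$ or $2^{-\lfloor H(j)\rfloor}$.
\item[(W3)] For $a\le j\le b$,
\[
\sigma(j-a)-(b-a)\varphi_\sigma(v)\le H(j)\le\sigma(j-a).
\]
For $j=b$, the first inequality is an equality up to $O(1)$.
\end{enumerate}

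The first two are immediate. For the third, note that
\[
\sigma(j-a)-H(j)=\sum_{l=a+1}^j(\sigma-n(l))_+
\]
is nonnegative and nondecreasing in $j$. Let $w_i$ be the weights defining $\varphi_\sigma$. Then $(\sigma-n(l))_+=\sum_{i>n(l)}w_i$, and $i>n(l)$ exactly when $l\le a+v_i^*(b-a)$. So the value at $j=b$ is $\sum_iw_i\lfloor v_i^*(b-a)\rfloor$, which proves (W3).

\subsection{Blocks of type A and B}

Fix $u$ as in Lemma \ref{shape}. For integers $0<a<b$, put $R=10\sqrt d\,2^{-a}$.

The \emph{block of type A} on $[a,b]$ is $Z=W(a,b,0,t)$. Its profile is $H(j)=t(j-a)$. For such a block we set $p=1$.

The \emph{block of type B} on $[a,b]$ with parameter $p\in(0,1/2]$ is defined as follows. With probability $p$, let $Z=W(a,b,v^X,s)$. These values are called \emph{central}. With probability $1-p$, let $Z=\Gamma(W(a,b,v^Y,s))$, where
\[
\Gamma(y',0)=\big(y',\sqrt{R^2-|y'|^2}\big),\qquad y'\in\R^{d-1},\ |y'|\le R/10 .
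\]
This makes sense by (W1), because $v^Y_d=1$. These values are called \emph{peripheral}. To each value $z$ of $Z$ we attach the profile $H$ of the vector $W$ from which it comes.

Central values have norm at most $R/10$ and peripheral ones have norm $R$. The map $\Gamma$ multiplies distances by a factor between $1$ and $2$. Thus, for both types, $|Z|\le R$, and distinct values of $Z$ are at distance at least $2^{-b}$.

\begin{lemma}\label{block}
Let $z$ be a value of a block $Z$ of either type, with profile $H$. For $a\le j\le b$,
\[
p\,2^{-H(j)}\lesssim\Prob\big(|Z-z|\le2^{-j-1}\big)\le\Prob\big(|Z-z|\le2^{-j+1}\big)\lesssim2^{-H(j)} .
\]
If $Z$ is of type B, $z$ is central and $y$ is peripheral, then
\begin{equation}\label{sphere}
|y-z|=|z-Re_d|+O(2^{-b}).
\end{equation}
\end{lemma}

\begin{proof}
For type B, a ball of radius $2^{-j+1}<0.9R$ around $z$ contains only values of the same kind as $z$, central or peripheral. For both types, the corresponding values of $W$ lie in $O(1)$ dyadic cubes of side $2^{-j}$. So (W2) gives the upper bound.

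For the lower bound, let $c$ be an integer with $2^c\ge4\sqrt d$. Consider the event that $Z$ is of the same kind as $z$ and has the same digits up to level $\min\{j+c,b\}$. On this event $|Z-z|\le2^{-j-1}$, and its probability is at least $p\,2^{-H(j)-cd}$.

To prove \eqref{sphere}, write $y=(y',y_d)$ and $\ep=2^{a-b}$. Since $|y|=R$,
\[
|y-z|^2-|z-Re_d|^2=-2\sum_{i<d}z_iy_i+2z_d(R-y_d).
\]
By (W1), $|z_iy_i|\lesssim R\ep^{1-u_i}\cdot R\ep^{u_i}=R^2\ep$ for $i<d$. Moreover $|z_d|\lesssim R\ep^{1-2\lambda}$ and $0\le R-y_d\le|y'|^2/R\lesssim R\ep^{2\lambda}$. So the right side is $O(R^2\ep)=O(R2^{-b})$. Divide by $|y-z|+|z-Re_d|\ge R$.
\end{proof}

\subsection{Construction of the measure}

Fix an integer $g$ with $2^g\ge1000\sqrt d$. Fix also a large integer $g'$, to be specified below, and a large integer $a_1$. Define inductively $a_{m+1}=b_m+g$ and
\[
b_m=
\begin{cases}
a_m^2&\text{if $m$ is odd},\\
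\lceil\delta_d(s,t)\,a_m\rceil+g'&\text{if $m$ is even and }s>s_d,\\
2^{a_m}&\text{if $m$ is even and }s\le s_d .
\end{cases}
\]
Then $b_m-a_m\to\infty$ and $m\log m=o(a_m)$. Let $(Z_m)_{m\ge1}$ be independent blocks on $[a_m,b_m]$. They are of type A for odd $m$, and of type B with $p=1/m$ for even $m$. Let $\mu$ be the law of $\sum_mZ_m$.

Write $R_m=10\sqrt d\,2^{-a_m}$. Then $R_{m+1}\le2^{-b_m}/100$, and so
\begin{equation}\label{tail}
\sum_{l>m}|Z_l|\le2R_{m+1}\le2^{-b_m}/50 .
\end{equation}
The support $K$ of $\mu$ is the set of all sums $x=\sum z_m$, where $z_m$ is a value of $Z_m$. It lies in $B(0,2R_1)$. As $a_1$ is large, a translate of $\mu$ is supported in $[0,1]^d$.

By \eqref{tail}, two sums whose terms first differ at index $l$ are at distance at least $\frac{24}{25}2^{-b_l}\ge96R_{l+1}$. Hence the sequence $(z_m)$ is determined by $x$. Let $K_m(x)$ be the set of points of $K$ with the same first $m$ terms as $x$. We have
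\begin{equation}\label{isol}
K\cap B(x,2R_m)\subset K_{m-1}(x).
\end{equation}

\begin{proposition}
For every $x\in K$, $\dl(x)=s$ and $\du(x)=t$.
\end{proposition}

\begin{proof}
Let $H_m$ be the profile of $z_m$, and let $L_m=-\log_2\mu(K_m(x))$. By (W2),
\[
L_m=L_{m-1}+H_m(b_m)+O(\log(m+1)).
\]
In particular $L_{m-1}=O(a_m)$. By \eqref{tail}, \eqref{isol} and Lemma \ref{block},
\begin{equation}\label{mass}
-\log_2\mu(B(x,2^{-j}))=L_{m-1}+H_m(j)+O(\log(m+1))
\end{equation}
for $a_m\le j\le b_m$. The gaps between the intervals $[a_m,b_m]$ are bounded, so these radii suffice to compute the local dimensions.

For odd $m$, $L_m=tb_m+O(a_m)=(t+o(1))b_m$.

Let $m$ be even. Then $L_{m-1}=(t+o(1))a_m$. By (W3) and Lemma \ref{shape}, for $a_m\le j\le b_m$,
\[
sj+\Delta_m+o(a_m)\le L_{m-1}+H_m(j)\le tj+o(a_m),
\]
where
\[
\Delta_m=(t-s)a_m-(b_m-a_m)\Phi_d(s).
\]
At $j=b_m$ the first inequality is an equality up to $o(a_m)$. If $s>s_d$, the definition of $\delta_d$ gives $\Delta_m=o(a_m)$. If $s\le s_d$, then $0\le\Delta_m=(t-s)a_m=o(b_m)$. In both cases the quantity \eqref{mass} lies between $sj-o(j)$ and $tj+o(j)$, and $L_m=(s+o(1))b_m$.

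Returning to odd $m$, we now know that $L_{m-1}=(s+o(1))a_m$. Since $H_m(j)=t(j-a_m)$, the quantity \eqref{mass} again lies between $sj-o(j)$ and $tj+o(j)$.

Finally, \eqref{mass} equals $(t+o(1))j$ at $j=b_m$ for odd $m$, and $(s+o(1))j$ at $j=b_m$ for even $m$.
\end{proof}

It remains to find the heavy annuli. For even $m$, the events ``$Z_m$ is central'' are independent and have probability $1/m$. By the second Borel--Cantelli lemma, for $\mu$-a.e.\ $x$ the term $z_m$ is central for infinitely many $m$.

Fix such an $x$ and a large such $m$, and put $\rho_m=|z_m-R_me_d|\in[0.9R_m,1.1R_m]$. Consider the points of $K_{m-1}(x)$ whose $m$th term is peripheral. By \eqref{sphere} and \eqref{tail}, they are all at distance $\rho_m+O(2^{-b_m})$ from $x$. So there is a constant $C_1>0$, depending only on $d$, such that
\begin{equation}\label{heavy}
\mu\big(\big\{y:\big||y-x|-\rho_m\big|\le C_12^{-b_m}\big\}\big)\ge\Big(1-\frac1m\Big)\mu(K_{m-1}(x)).
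\end{equation}
We choose $g'$ so that $2^{g'}>2C_1$.

Let $r_m=\rho_m+C_12^{-b_m}$. For large $m$ we have $2^{-a_m}\le r_m\le2R_m$. Hence $\mu(B(x,r_m))\le\mu(K_{m-1}(x))$ by \eqref{isol}. Let $\delta$ be finite, with $1\le\delta\le\delta_d(s,t)$. By the choice of $b_m$, for large $m$,
\[
r_m^\delta\ge2^{-\delta a_m}>2C_12^{-b_m}.
\]
So $A(x,r_m,\delta)$ contains the set in \eqref{heavy}, and
\[
\mu(A(x,r_m,\delta))\ge\Big(1-\frac1m\Big)\mu(B(x,r_m)).
\]
Therefore $x\in E_\mu(\delta,\eta)$ for every $\eta<1$. This proves Theorem \ref{lower}. \qed

\section{Proof of Corollary \ref{thin}}\label{secthin}

Assume that $\dl(x)>s_d$ almost everywhere. By Theorem \ref{upper}, almost every $x$ satisfies \eqref{ratio} for some $\delta=\delta(x)>1$. Put $r'=r+r^\delta$. Then $r'-(r')^\delta<r$, so
\[
\{y:r\le|y-x|\le r+r^\delta\}\subset A(x,r',\delta).
\]
Also, the open ball of center $x$ and radius $r$ contains $B(x,r')\setminus A(x,r',\delta)$. If $q$ denotes the ratio in \eqref{ratio} at the radius $r'$, the ratio in \eqref{ftap} with $\kappa_x\equiv\delta(x)$ is thus at most $q/(1-q)$. This tends to $0$.

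Now let $s\le s_d$, and let $\mu$ be the measure of Section \ref{seclower}. Take $x$ and $m$ as in \eqref{heavy}, and put $r=\rho_m-2C_12^{-b_m}$. Let $\kappa$ be any subpolynomial function. For large $m$ we have $r\ge2^{-a_m}$ and $\kappa(r)\le r^{-1/2}\le2^{a_m/2}$. Since $b_m=2^{a_m}$,
\[
r^{\kappa(r)}\ge2^{-a_m2^{a_m/2}}>3C_12^{-b_m}.
\]
So the set in \eqref{heavy} is contained in $\{y:r<|y-x|<r+r^{\kappa(r)}\}$. By \eqref{isol}, $\mu(B(x,r))\le\mu(K_{m-1}(x))$. The ratio in \eqref{ftap} is therefore at least $1-1/m$ along a sequence of radii tending to $0$. Hence \eqref{ftap} fails for almost every $x$, whatever the choice of $\kappa_x$. \qed

\begin{thebibliography}{9}

\bibitem{BS} Z.~Buczolich and S.~Seuret, \emph{Measures, annuli and dimensions}, arXiv:2111.09379. Statement numbers refer to the arXiv version.

\bibitem{Er} P.~Erd\H{o}s, \emph{On sets of distances of $n$ points in Euclidean space}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 165--169.

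\bibitem{Fa} K.~J.~Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 339--350.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{OO} D.~Oberlin and R.~Oberlin, \emph{Unit distance problems}, arXiv:1209.6537.

\bibitem{PUZ} \L.~Pawelec, M.~Urba\'nski and A.~Zdunik, \emph{Thin annuli property and exponential distribution of return times for Weakly Markov systems}, arXiv:1605.06917.

\bibitem{Wo} T.~Wolff, \emph{Recent work connected with the Kakeya problem}, in: Prospects in mathematics (Princeton, NJ, 1996), Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
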